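\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{hypothesis}[1]
{\par\medskip\noindent{\bfseries (\ensuremath{#1}).}\ \itshape\ignorespaces}
{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}

\title[Exclusion and Chaos in Competition for Light]
{Exclusion, Oscillation and Chaos for a Nonlocal Model of
Phytoplankton Competing for Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of $N$ phytoplankton species that compete
for light in a water column. For $N\le2$ the system preserves an order on
cumulative densities. This structure is lost for $N\ge3$, where competitive
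exclusion was known for sufficiently similar species. We prove exclusion for
every $N$, with no similarity assumption, under explicit inequalities between
the diffusion rates and sinking velocities. We then show that arbitrarily
small differences between the growth functions allow arbitrary dynamics:
every smooth dissipative flow of dimension $n\le(N+1)/2$ occurs on an
attracting invariant manifold, up to a change of time scale and a small $C^1$
error. Three species can coexist on a stable periodic orbit, which is
impossible for two, and four species can coexist chaotically. All coefficients
are constant, and light is the only resource.
\end{abstract}

\maketitle

\section{Introduction}

In a nutrient-rich lake, the growth of phytoplankton is limited by light.
Each cell shades the cells below it, so the competition is nonlocal in depth.
We consider the model of Huisman and coauthors \cite{HOW,HAES},
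\begin{equation}
\begin{cases}
\partial_tu_i=D_i\partial_x^2u_i-\alpha_i\partial_xu_i
+\bigl(g_i(I(x,t))-d_i\bigr)u_i,&0<x<L,\ t>0,\\[1mm]
D_i\partial_xu_i-\alpha_iu_i=0,&x=0,L,\ t>0,
\end{cases}
\label{eq:model}
\end{equation}
where $i=1,\dots,N$ and the light intensity obeys the Lambert--Beer law
\begin{equation}
I(x,t)=I_0e^{-s(x,t)},\qquad
s(x,t)=k_0x+\sum_{j=1}^N\int_0^xu_j(x',t)\dd x'.
\label{eq:light}
\end{equation}
Here $u_i$ is the density of species $i$ at depth $x$, scaled so that its
attenuation coefficient is one. The constants $D_i>0$, $\alpha_i\in\R$ and
$d_i>0$ are its diffusion rate, sinking velocity and loss rate. The incident
intensity $I_0$ and the background turbidity $k_0$ are positive constants. All
growth functions are assumed to be \emph{admissible}, meaning that
\begin{equation}
g_i\in C^\infty([0,\infty)),\qquad g_i(0)=0,\qquad g_i'>0.
\label{eq:admissible}
\end{equation}

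For one species, every positive solution converges to the same steady state;
see Ishii and Takagi \cite{IT}, Du and Hsu \cite{DH}, and Du and Mei
\cite{DM}. Hsu and Lou \cite{HL} studied how persistence depends on the
parameters. For two species, Du and Hsu \cite{DH} gave conditions for
coexistence, and Jiang, Lam, Lou and Wang \cite{JLLW} found that
\eqref{eq:model} is monotone with respect to the cumulative densities
$\int_0^xu_i$. They deduced three exclusion principles for two species with
the same $g$ and $d$ \cite[Theorems~2.2--2.4]{JLLW}. If $D_1=D_2$, the species
with the smaller $\alpha_i$ wins. If $\alpha_1=\alpha_2\le0$, the slower
diffuser wins. If $\alpha_1=\alpha_2\ge(g(I_0)-d)L$, the faster diffuser wins.

For $N\ge3$ the theory of monotone systems no longer applies. Mei and Zhang
\cite{MZ} studied existence and nonexistence of positive steady states.
Cantrell and Lam \cite{CL} used the normalized principal bundle to prove that
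competition among $N$ sufficiently similar species generically ends in
exclusion. To our knowledge, two basic questions have remained open. First, do
exclusion principles like those of \cite{JLLW} hold for any number of species
that need not be similar? This is the counterpart for \eqref{eq:model} of the
question of Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} on logistic
competition. Second, must solutions of \eqref{eq:model} approach steady states,
or can competition for light sustain oscillations?

The second question is related to the paradox of the plankton
\cite{Hutchinson}. In a completely mixed column, the species with the lowest
critical light intensity wins \cite{WH}. Proposed explanations of diversity
therefore often use several resources. Huisman and Weissing \cite{HW} found
oscillations and chaos numerically with three or more nutrients, and Heggerud,
Lam and Wang \cite{HLW} obtained coexistence by treating the wavelengths of
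light as different resources.

We first prove exclusion for every $N$. The proof pairs each species with a
solution of the backward equation of the dominant one. Two-sided bounds on the
logarithmic derivatives, valid for arbitrary time dependence of the light
field, show that this pairing decays exponentially. The upper bound uses
Kruzhkov's doubling of variables in the form developed by Andrews and
Clutterbuck \cite{AC}.

We then construct periodic and chaotic coexistence. Smale \cite{Smale} showed
that competitive ordinary differential equations can have arbitrary dynamics
when the growth rates are arbitrary decreasing functions of $N$ variables. In
\eqref{eq:model} each species has only one function of one variable at its
disposal. We follow the strategy of prescribing Taylor coefficients on an
invariant manifold, due to Fiedler and Pol\'a\v cik \cite{FP} and
Pol\'a\v cik \cite{Polacik}. The main new step is to show that, for suitable
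groups of nearly identical species, small changes of the growth functions
produce all the required Taylor coefficients. We reduce this to a divisibility
question in a ring of exponential polynomials; see Lemma~\ref{lem:jets}.

Section~\ref{sec:main} collects the known facts that we use and states the
results. The exclusion theorem is proved in Section~\ref{sec:exclusion}.
Section~\ref{sec:reduction} develops the finite-dimensional reduction, and
Section~\ref{sec:chaos} applies it to obtain oscillation and chaos.

\section{Preliminaries and main results}
\label{sec:main}

Initial data are continuous and nonnegative. Since $0<I\le I_0$, solutions
exist globally. They are smooth for $t>0$, and each component that is not
identically zero is then strictly positive. Integrals without limits are taken
over $(0,L)$. We write
\[
G_i(s)=g_i(I_0e^{-s}),\qquad \beta_i=\frac{\alpha_i}{D_i},\qquad
m_i(t)=\int u_i(x,t)\dd x.
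\]
Thus $G_i$ is smooth on $\R$, $G_i'<0$, and $G_i$ is integrable on
$(0,\infty)$. Since $s\ge\int_0^xu_i$, we have
\[
m_i'\le\int_0^{m_i}G_i(r)\dd r-d_im_i.
\]
Hence the biomasses $m_i$ and the optical depth $s$ are bounded along each
solution.

Let $\lambda_*$ be the principal eigenvalue, with eigenfunction
$\varphi_*>0$, of
\begin{equation}
D_1\varphi''+\alpha_1\varphi'+(G_1(k_0x)-d_1)\varphi=\lambda\varphi,\qquad
\varphi'(0)=\varphi'(L)=0.
\label{eq:eigen}
\end{equation}
We use two results on the equation for species $1$ alone; see
\cite[Section~3, in particular Proposition~3.11]{JLLW} and \cite{DH,DM}.
\begin{itemize}
\item[(P1)] If $\lambda_*>0$, there is a unique positive steady state
$\widetilde u_1$, and it attracts every nonzero solution.
\item[(P2)] If two positive solutions satisfy $\int_0^xw\le\int_0^x\overline w$
for all $x\in[0,L]$ at $t=0$, then they do so for all $t>0$.
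\end{itemize}
When $\lambda_*\le0$, we set $\widetilde u_1=0$.

Put $\alpha_*=g_1(I_0)L/4$. We compare species $1$ with species $i$ through
one of the following conditions.

\begin{hypothesis}{H_{\rm s}}
$D_1\le D_i$, $\alpha_1/D_1\le\alpha_i/D_i$, and
$(D_1,\alpha_1)\ne(D_i,\alpha_i)$.
\end{hypothesis}

\begin{hypothesis}{H_{\rm f}}
$D_1>D_i$ and $(\alpha_1-\alpha_*)/D_1\le(\alpha_i-\alpha_*)/D_i$.
\end{hypothesis}

\begin{theorem}
\label{thm:exclusion}
Let $N\ge2$. For each $i\ge2$, assume that $g_i-d_i\le g_1-d_1$ on $[0,I_0]$
and that $(H_{\rm s})$ or $(H_{\rm f})$ holds. If $u_1(\cdot,0)\not\equiv0$,
then
\[
(u_1,u_2,\dots,u_N)\longrightarrow(\widetilde u_1,0,\dots,0)
\quad\text{uniformly on }[0,L]\text{ as }t\to\infty,
\]
and $u_2,\dots,u_N$ decay exponentially.
\end{theorem}

In particular, consider any number of species with the same $g$ and $d$. If
they differ only in $\alpha_i$, the smallest $\alpha_i$ wins. If they differ
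only in $D_i$, the slowest diffuser wins when $\alpha\le0$, and the fastest
wins when $\alpha\ge g(I_0)L/4$. The last threshold improves on \cite{JLLW}
even for two species when $d<\frac34g(I_0)$. For $d>\frac34g(I_0)$, the
two-species threshold of \cite{JLLW} is the smaller one.

We next fix an admissible function $g$ and allow the $g_i$ to differ slightly
from it. In some cases we need the following condition.

\begin{hypothesis}{H_{\rm g}}
$(Ig'(I))'>0$ for $0<I<I_0$.
\end{hypothesis}

It holds for linear $g$, for the Monod function $g(I)=aI/(I_h+I)$ when
$I_0\le I_h$, and for every admissible $g$ when $I_0$ is small. Stability below
refers to the phase space $H^1(0,L)^N$.

\begin{theorem}
\label{thm:realization}
Fix $L,I_0,k_0>0$ and an admissible $g$. Let $K\subset\R^n$ be the closure of a
smooth bounded domain, and let $X$ be a smooth vector field on $\R^n$ pointing
strictly inward along $\partial K$. Assume one of the following:
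\begin{itemize}
\item[(A)] $N\ge2$ and $1\le n\le(N+1)/2$;
\item[(B)] $N=4$, $n=3$, and $X$ is a polynomial of degree at most two.
\end{itemize}
If $N-n\ge2$, assume also $(H_{\rm g})$. Then, for every $\vartheta>0$ and
$r\in\mathbb N$, there are constants $D_1=\dots=D_N>0$, $\alpha_i\in\R$,
$d_i>0$, and admissible $g_i$ with $\|g_i-g\|_{C^r}<\vartheta$, for which the
following holds.

System \eqref{eq:model} has a positively invariant set
$\mathcal U\subset H^1(0,L)^N$ of strictly positive states, and there is a
$C^1$ embedding $\iota:K\to\mathcal U$ with
$\iota(\operatorname{int}K)\subset\operatorname{int}\mathcal U$ such that:
\begin{enumerate}
\item There are $\tau>0$ and a $C^1$ vector field $\widetilde X$, pointing
inward along $\partial K$, with $\|\widetilde X-X\|_{C^1(K)}<\vartheta$, such
that $\iota(y(\tau t))$ solves \eqref{eq:model} whenever $y$ is an integral
curve of $\widetilde X$ in $K$.
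\item Every solution starting in $\mathcal U$ approaches $\iota(K)$
exponentially. Moreover, $\iota$ maps each asymptotically stable compact
invariant set of $\widetilde X$ to an asymptotically stable set of
\eqref{eq:model}.
\end{enumerate}
\end{theorem}

In case (A), the coordinates of $y$ are logarithms of ratios of biomasses, so
the oscillations need not be small.

\begin{corollary}
\label{cor:dynamics}
Let $g$ be admissible and satisfy $(H_{\rm g})$. Each of the following occurs
in \eqref{eq:model} with equal diffusion rates and with all $g_i$ arbitrarily
close to $g$ in $C^r$.
\begin{enumerate}
\item For every $N\ge2$: arbitrarily many asymptotically stable positive steady
states.
\item For every $N\ge3$: a nonconstant positive periodic solution that is
orbitally asymptotically stable.
\item For every $N\ge4$: a compact invariant set of positive states with
positive topological entropy. For $N\ge5$, this set can be taken to be an
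attractor.
\end{enumerate}
Condition $(H_{\rm g})$ is not needed for the smallest $N$ in each assertion.
\end{corollary}

The number three in (2) is optimal. Indeed, the two-species semiflow is
strongly monotone \cite{JLLW}, and such a semiflow has no attracting
nonconstant periodic orbit \cite[Chapter~1]{Smith}. Our examples have a large
diffusion rate, velocities proportional to it, and a small $\tau$. We do not
determine whether oscillations occur when all $g_i$ are exactly of Monod type.

\section{Proof of the exclusion result}
\label{sec:exclusion}

We begin with a gradient estimate for a linear equation whose potential
decreases with depth. It will be applied both forward and backward in time.

\begin{lemma}
\label{lem:gradient}
Let $D,\kappa,\Lambda>0$ and $\alpha\in\R$. Let $h$ be smooth on
$[0,L]\times[0,T]$, with
\begin{equation}
h_x\le-\kappa,\qquad h(0,t)-h(L,t)\le\Lambda.
\label{eq:h}
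\end{equation}
Let $\phi$ solve
\begin{equation}
\phi_t=D\phi_{xx}+\alpha\phi_x+h\phi,\qquad
\phi_x(0,t)=\phi_x(L,t)=0,\qquad \phi(\cdot,0)=1.
\label{eq:phi}
\end{equation}
Then there is $c_0>0$, depending only on $D,\alpha,L,\kappa,\Lambda$, such that
\begin{equation}
c_0(1-e^{-t})x(L-x)\le-\frac{\phi_x}{\phi}\le\frac{\Lambda L}{4D}.
\label{eq:gradient}
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\log\phi$ satisfies $w_t=Dw_{xx}+Dw_x^2+\alpha w_x+h$. For
$\eps>0$ and $0\le x\le y\le L$, put
\[
\Omega(\rho)=\frac{\Lambda}{8D}\rho(2L-\rho)+\eps\rho,\qquad
Z=w(x,t)-w(y,t)-\Omega(y-x)-\eps t.
\]
Suppose that $Z$ has a positive maximum at $(x,y,t)$. Then $t>0$ and $x<y$.
Since $Z_x=\Omega'>0$ at $x=0$ and $Z_y=-\Omega'<0$ at $y=L$, both $x$ and $y$
are interior points. Hence $w_x(x,t)=w_x(y,t)=-\Omega'(y-x)$. The second
derivative of $Z$ in the direction $(1,-1)$ is nonpositive, so
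\[
w_{xx}(x,t)-w_{xx}(y,t)\le4\Omega''=-\Lambda/D.
\]
The first-order terms cancel, and we obtain the contradiction
\[
0\le Z_t\le-\Lambda+h(x,t)-h(y,t)-\eps<0.
\]
Thus $Z\le0$. Letting $\eps\to0$, dividing by $y-x$, and letting $y\to x$ gives
the upper bound in \eqref{eq:gradient}.

The function $q=-w_x$ vanishes on the parabolic boundary and satisfies
\[
\mathcal Lq:=q_t-Dq_{xx}-bq_x=-h_x\ge\kappa,\qquad b:=\alpha-2Dq.
\]
The maximum principle gives $q\ge0$, and therefore
$|b|\le|\alpha|+\Lambda L/2$. For $\underline q=c_0(1-e^{-t})x(L-x)$, we have
\[
\mathcal L\underline q\le c_0\bigl(L^2/4+2D+|\alpha|L+\Lambda L^2/2\bigr).
\]
Choose $c_0$ so that the right-hand side equals $\kappa$. Then
$q\ge\underline q$ by comparison.
\end{proof}

In the remainder of this section, we fix a solution as in
Theorem~\ref{thm:exclusion}. After a shift of time, it is smooth for $t\ge0$
and $u_1(\cdot,0)>0$. Positive constants $c,C$ may depend on this solution, but
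not on time.

\begin{lemma}
\label{lem:decay}
For all $T\ge2$, one has
\begin{equation}
c\,m_1(T)\le u_1(\cdot,T)\le Cm_1(T),\qquad
u_i(\cdot,T)\le Ce^{-cT}m_1(T)\quad(i\ge2).
\label{eq:decay}
\end{equation}
\end{lemma}

\begin{proof}
Set $h=G_1(s)-d_1$. Since $s$ is bounded and $s_x\ge k_0$, condition
\eqref{eq:h} holds for all $t\ge0$, with some $\kappa>0$ and some
$\Lambda<g_1(I_0)$. In particular, $\Lambda L/4<\alpha_*$.

Let $\phi_i$ solve \eqref{eq:phi} with $(D,\alpha)=(D_i,\alpha_i)$, and put
$v_i=e^{\beta_ix}\phi_i$ and $q_i=-\partial_x\phi_i/\phi_i$. Then
\[
\partial_tv_i=\partial_x(D_i\partial_xv_i-\alpha_iv_i)+hv_i,
\]
with zero flux at $x=0,L$. As $G_i(s)-d_i\le h$, comparison gives
$u_i\le Cv_i$ for all $i$, and also $u_1\ge cv_1$. By \eqref{eq:gradient},
\begin{equation}
\max_xv_i(x,t)\le C\min_xv_i(x,t).
\label{eq:harnack}
\end{equation}
This proves the first assertion in \eqref{eq:decay}.

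Fix $i\ge2$ and $T\ge2$, and let $\psi$ solve the backward problem
\[
-\psi_t=D_1\psi_{xx}+\alpha_1\psi_x+h\psi,\qquad
\psi_x(0,t)=\psi_x(L,t)=0,\qquad\psi(\cdot,T)=1.
\]
Lemma~\ref{lem:gradient} applies to $\psi(x,T-t)$, with constants independent
of $T$. Integration by parts shows that $\int\psi u_1\dd x$ is constant in
time. It also shows that $\mathcal E(t)=\int\psi v_i\dd x$ satisfies
\begin{equation}
\mathcal E'
=\int\psi_x\bigl[(D_1-D_i)\partial_xv_i+(\alpha_i-\alpha_1)v_i\bigr]\dd x
=-\int\Bigl(-\frac{\psi_x}{\psi}\Bigr)W\,\psi v_i\dd x,
\label{eq:pairing}
\end{equation}
where, since $\partial_xv_i=(\beta_i-q_i)v_i$,
\[
W=D_1(\beta_i-\beta_1)+(D_i-D_1)q_i.
\]

Under $(H_{\rm s})$, the numbers $\beta_i-\beta_1$ and $D_i-D_1$ are
nonnegative, and one of them is positive. The lower bound in
\eqref{eq:gradient} gives $W\ge0$ everywhere, and $W\ge c$ for
$x\in[L/3,2L/3]$ and $t\ge1$. Under $(H_{\rm f})$, the upper bound in
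\eqref{eq:gradient} gives
\[
W\ge D_1\Bigl(\frac{\alpha_i-\alpha_*}{D_i}
-\frac{\alpha_1-\alpha_*}{D_1}\Bigr)
+\frac{D_1-D_i}{D_i}\Bigl(\alpha_*-\frac{\Lambda L}4\Bigr)\ge c.
\]
Moreover, $-\psi_x/\psi\ge0$ everywhere, and $-\psi_x/\psi\ge c$ for
$x\in[L/3,2L/3]$ and $t\le T-1$. The logarithmic derivative of $\psi v_i$ in
$x$ is bounded, so $[L/3,2L/3]$ carries a fixed fraction of $\mathcal E$.
Hence \eqref{eq:pairing} yields $\mathcal E'\le0$ on $[0,T]$ and
$\mathcal E'\le-c\,\mathcal E$ on $[1,T-1]$. Since
$v_i(\cdot,0)\le Cu_1(\cdot,0)$, we obtain
\[
\int v_i(x,T)\dd x=\mathcal E(T)
\le Ce^{-cT}\int\psi(x,0)u_1(x,0)\dd x=Ce^{-cT}m_1(T).
\]
The second assertion follows from $u_i\le Cv_i$ and \eqref{eq:harnack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusion}]
Since $m_1$ is bounded, Lemma~\ref{lem:decay} shows that $u_1$ is bounded and
that the other components decay exponentially. Put
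$\mathcal V=\int\varphi_*u_1\dd x$, which is comparable to $m_1$. By
\eqref{eq:eigen},
\[
\mathcal V'=\lambda_*\mathcal V
-\int\bigl[G_1(k_0x)-G_1(s)\bigr]\varphi_*u_1\dd x.
\]
For $t\ge2$, the bracket lies between $c\int_0^xu_1$ and $Cm_1$, by
\eqref{eq:decay}. Therefore
\[
\lambda_*\mathcal V-C\mathcal V^2\le\mathcal V'
\le\lambda_*\mathcal V-c\mathcal V^2.
\]
If $\lambda_*\le0$, then $\mathcal V\to0$, and $u_1\to0$ uniformly by
\eqref{eq:decay}.

If $\lambda_*>0$, then $\mathcal V$ is bounded away from zero, so
$c\le u_1\le C$ for $t\ge2$. By parabolic estimates, the orbit is precompact in
$C([0,L])^N$. Its $\omega$-limit set is invariant and consists of states
$(w,0,\dots,0)$ with $c\le w\le C$. For every $t>0$, each such $w$ is the value
at time $t$ of a single-species solution with initial value between $c$ and
$C$. By (P2), $\int_0^xw$ lies between the cumulative densities at time $t$ of
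the solutions with the constant initial values $c$ and $C$. Letting
$t\to\infty$ and using (P1), we find $w=\widetilde u_1$.
\end{proof}

\section{Finite-dimensional reduction for groups of similar species}
\label{sec:reduction}

This section contains the three lemmas needed for
Theorem~\ref{thm:realization}, whose hypotheses we now assume. We write
$G(s)=g(I_0e^{-s})$.

\subsection{The limiting system}

For $\beta<0$, define
\[
\Pi_\beta(x)=\frac{e^{\beta x}-1}{e^{\beta L}-1},\qquad
\varrho_\beta=\partial_x\Pi_\beta>0.
\]
If $D_i=D$, $\alpha_i=D\beta_i$ and $D$ is large, one expects $u_i$ to be close
to $m_i\varrho_{\beta_i}$. This leads to the system
\begin{equation}
m_i'=m_iF_i,\qquad
F_i=\int\varrho_{\beta_i}\,G_i\Bigl(k_0x+\sum_{i'}m_{i'}\Pi_{\beta_{i'}}\Bigr)
\dd x-d_i.
\label{eq:ode}
\end{equation}
Its relation to \eqref{eq:model} is justified in Section~\ref{sec:chaos}.

We divide the species into $J=N-n\ge1$ groups. Group $j$ consists of the species
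$(j,l)$, $0\le l\le n_j$, where $n_j\ge0$ and $\sum_jn_j=n$. In case (A) we have
$n\le J+1$, and we choose
\begin{equation}
n_1\le2,\qquad n_j\le1\quad(j\ge2).
\label{eq:sizes}
\end{equation}
In case (B), $J=1$ and $n_1=3$. Coordinates in $\R^n$ are indexed by the pairs
$(j,l)$ with $1\le l\le n_j$.

Fix negative numbers $b_1,\dots,b_J$ that are linearly independent over
$\mathbb Q$, and put $s^*=k_0x+\sum_j\Pi_{b_j}$. For small $\eps>0$, we take
\begin{equation}
\beta_{jl}=b_j+l\eps,\qquad
d_{jl}=\int\varrho_{b_j}G(s^*)\dd x>0,\qquad
G_{jl}=G+\gamma_{jl}.
\label{eq:species}
\end{equation}
Here $\gamma_{j0}=0$, and the functions $\gamma_{jl}\in C_c^\infty(0,s^*(L))$
with $l\ge1$ will be chosen later.

Let $M_j=\sum_{l\ge0}m_{jl}$ and $p_{jl}=m_{jl}/M_j$. Newton's forward
difference formula reads
\[
\Pi_{b_j+l\eps}=\Pi_{b_j}+\sum_{a=1}^l\binom la\eps^a\Psi_{ja}^\eps,\qquad
\Psi_{ja}^\eps=\int_{[0,1]^a}
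\partial_\beta^a\Pi_\beta\big|_{\beta=b_j+\eps(t_1+\dots+t_a)}\dd t.
\]
Define $z=T_\eps p\in\R^n$ by
$z_{ja}=\eps^a\sum_{l=a}^{n_j}\binom lap_{jl}$. The matrix $T_\eps$ is
triangular, and
\begin{equation}
\|T_\eps\|\le C\eps,\qquad\|T_\eps^{-1}\|\le C\eps^{-\max_jn_j}.
\label{eq:T}
\end{equation}
The optical depth in \eqref{eq:ode} becomes
\[
S(x;M,z,\eps)=k_0x+\sum_{j=1}^JM_j
\Bigl(\Pi_{b_j}+\sum_{a=1}^{n_j}z_{ja}\Psi_{ja}^\eps\Bigr).
\]
We regard
\[
F_{jl}(M,z)=\int\varrho_{b_j+l\eps}\,(G+\gamma_{jl})(S)\dd x-d_{jl}
\]
as a function of the independent variables $M$ and $z$. It is smooth in
$(M,z,\eps)$, including at $\eps=0$, and affine in $\gamma_{jl}$. With
$\mathbf1=(1,\dots,1)$, we have $F_{j0}(\mathbf1,0)=0$. Put
\[
A_{jj'}=-\partial_{M_{j'}}F_{j0}(\mathbf1,0)
=-\int G'(s^*)\varrho_{b_j}\Pi_{b_{j'}}\dd x.
\]

\begin{lemma}
\label{lem:A}
One has $v^TAv>0$ for all $v\in\R^J\setminus\{0\}$.
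\end{lemma}

\begin{proof}
For $J=1$, this follows from $G'<0$. For $J\ge2$, condition $(H_{\rm g})$
gives $G''(s)=I(Ig'(I))'>0$ for $s>0$, where $I=I_0e^{-s}$. The function
$V=\sum_jv_j\Pi_{b_j}$ is not identically zero, and $V(0)=0$. Hence
\[
v^TAv=-\int G'(s^*)VV'\dd x
=-\frac12G'(s^*(L))V(L)^2+\frac12\int G''(s^*)(s^*)'V^2\dd x>0.\qedhere
\]
\end{proof}

By the implicit function theorem, there is a smooth function
$\mathcal M(z,\eps)$, defined near $(0,0)$, such that
\begin{equation}
\mathcal M(0,\eps)=\mathbf1,\qquad
F_{j0}(\mathcal M(z,\eps),z)=0\quad(1\le j\le J).
\label{eq:M}
\end{equation}
It does not depend on the functions $\gamma_{jl}$. We set
$\sigma(x;z)=S(x;\mathcal M(z,0),z,0)$.

\subsection{Prescribing Taylor coefficients}

Let $\mathcal P_k$ be the space of polynomials on $\R^n$ of degree at most $k$.
For $\gamma\in C_c^\infty(0,s^*(L))$, let
$\mathcal J_j\gamma\in\mathcal P_k$ be the Taylor polynomial of order $k$ at
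$z=0$ of
\[
z\longmapsto\int\varrho_{b_j}(x)\,\gamma(\sigma(x;z))\dd x.
\]

\begin{lemma}
\label{lem:jets}
Each linear map $\mathcal J_j:C_c^\infty(0,s^*(L))\to\mathcal P_k$ is onto, for
every $k$ in case {\rm(A)} and for $k=2$ in case {\rm(B)}.
\end{lemma}

\begin{proof}
Put $E_j=e^{b_jx}$ and $\kappa_j=(e^{b_jL}-1)^{-1}<0$. By the choice of the
$b_j$, distinct monomials in $x,E_1,\dots,E_J$ are linearly independent
functions on $(0,L)$. Thus
\[
\mathcal R=\R[x,E_1,\dots,E_J]
\]
is a polynomial ring in $J+1$ independent variables. It is closed under
$\mathrm d/\mathrm dx$ and contains all $z$-derivatives of $\sigma$ at $z=0$.
In particular,
\begin{equation}
\sigma_{ja}:=\partial_{z_{ja}}\sigma(\cdot;0)
=\kappa_jx^aE_j+(\text{terms of lower degree in }x).
\label{eq:tangent}
\end{equation}
The element
\[
\omega:=(s^*)'=k_0+\sum_j\kappa_jb_jE_j
\]
has degree one and is therefore prime in $\mathcal R$. It is not homogeneous,
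since $k_0>0$. Divisors of a nonzero homogeneous polynomial are homogeneous, so
\begin{equation}
\omega\text{ divides no nonzero homogeneous polynomial in }E_1,\dots,E_J.
\label{eq:homogeneous}
\end{equation}

Suppose that $\mathcal J_{j_0}$ is not onto. Then there is a nonzero polynomial
$Q$, of degree $\nu\le k$, such that
\[
Q(\partial_z)\int E_{j_0}\,\gamma(\sigma(x;z))\dd x\Big|_{z=0}=0
\qquad\text{for all }\gamma.
\]
By the chain rule, this means
$\sum_{i=0}^\nu\int\gamma^{(i)}(s^*)E_{j_0}f_i\dd x=0$ with
$f_i\in\mathcal R$. Here $f_\nu=Q_\nu((\sigma_{ja}))$, where $Q_\nu\ne0$ is the
homogeneous part of $Q$ of degree $\nu$. Let $\mathcal Df=-(f/\omega)'$.
Integration by parts gives
\[
\int\gamma^{(i)}(s^*)f\dd x=\int\gamma(s^*)\mathcal D^if\dd x.
\]
Since $\gamma\circ s^*$ ranges over $C_c^\infty(0,L)$, we obtain
\begin{equation}
\sum_{i=0}^\nu\mathcal D^i(E_{j_0}f_i)=0.
\label{eq:relation}
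\end{equation}
The identity
\[
\mathcal D\Bigl(\frac f{\omega^{2i}}\Bigr)
=\frac{(2i+1)\omega'f-\omega f'}{\omega^{2i+2}}
\]
shows by induction that, for $f\in\mathcal R$,
\[
\omega^{2i}\mathcal D^if\in\mathcal R,\qquad
\omega^{2i}\mathcal D^if\equiv(2i-1)!!\,(\omega')^if\pmod\omega.
\]
Multiplying \eqref{eq:relation} by $\omega^{2\nu}$, we see that $\omega$ divides
$(\omega')^\nu E_{j_0}f_\nu$. By \eqref{eq:homogeneous}, it divides neither
$\omega'$ nor $E_{j_0}$. Hence
\begin{equation}
\omega\text{ divides }Q_\nu((\sigma_{ja})).
\label{eq:divides}
\end{equation}

Consider case (A). By \eqref{eq:sizes}, we can write
$Q_\nu=\sum_{i\le i_0}z_{12}^iQ^{(i)}$, where $Q^{(i)}$ is homogeneous of degree
$\nu-i$ in the variables $z_{j1}$ and $Q^{(i_0)}\ne0$. We take $i_0=0$ if
$n_1\le1$. By \eqref{eq:tangent}, the coefficient of $x^{\nu+i_0}$ in
$Q_\nu((\sigma_{ja}))$ is
\[
(\kappa_1E_1)^{i_0}\,Q^{(i_0)}\bigl((\kappa_jE_j)_{j:\,n_j\ge1}\bigr),
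\]
a nonzero homogeneous polynomial. Since $\omega$ does not involve the variable
$x$, it divides this coefficient by \eqref{eq:divides}. This contradicts
\eqref{eq:homogeneous}.

Consider case (B), and write $E=E_1$. The functions
$\sigma_{11},\sigma_{12},\sigma_{13}$ are linearly independent and lie in
$\operatorname{span}\{1-E,xE,x^2E,x^3E\}$. Differentiating \eqref{eq:M} gives
$\int G'(s^*)\varrho_{b_1}\sigma_{1a}\dd x=0$. Since $G'<0$ and $0<E<1$ on
$(0,L]$, the $\sigma_{1a}$ span the same space as the three functions
\[
x^aE-c_a(1-E),\qquad a=1,2,3,
\]
for some $c_a>0$. The polynomial $\omega$ vanishes at
$E=E_*:=-k_0/(\kappa_1b_1)<0$. Substituting this value in \eqref{eq:divides}
yields a nontrivial homogeneous relation of degree $\nu\le2$ among
\[
t_a=x^a+e_a,\qquad e_a=c_a(1-E_*)/|E_*|>0,\qquad a=1,2,3.
\]
These polynomials are linearly independent, so $\nu=2$. The coefficients of
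$x^6$ and $x^5$ show that $t_3^2$ and $t_2t_3$ do not occur in the relation.
Evaluation at $x=-e_1$, where $t_1=0$ and $t_2>0$, shows that $t_2^2$ does not
occur. Dividing by $t_1$ leaves a nontrivial linear relation, which is
impossible.
\end{proof}

\subsection{An invariant manifold with two fast scales}

The next lemma is an instance of the Lyapunov--Perron method; compare
\cite[Section~6.1]{Henry}. We give the proof because we need estimates that are
uniform in two unrelated large parameters. Products of spaces in the lemma
carry the maximum norm, and solutions are mild solutions.

\begin{lemma}
\label{lem:manifold}
Let $X_0\in C_c^\infty(\R^n;\R^n)$ and $\mu>0$. There is $\lambda_0\ge1$,
depending only on $X_0$ and $\mu$, with the following property. For $a=1,2$,
let $\lambda_a\ge\lambda_0$, and let $-B_a$ generate a strongly continuous
semigroup on a Banach space $Z_a$, with $\|e^{-tB_a}\|\le e^{-\mu t}$. Consider
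\begin{equation}
\dot y=X_0(y)+R_0(y,v),\qquad
\dot v_a=\lambda_a\bigl(-B_av_a+R_a(y,v)\bigr),\quad a=1,2,
\label{eq:abstract}
\end{equation}
where $v=(v_1,v_2)$. Assume that $R=(R_0,R_1,R_2)$ is $C^2$ on
$\R^n\times\{\|v\|\le1\}$, and that $R$ and its first two derivatives are
bounded there by $\theta\le\min\{1,\mu/10\}$.

Then $\{\|v\|\le1/2\}$ is positively invariant and contains an invariant graph
$v=h(y)$ of class $C^1$, with $\|h\|\le1/10$ and $\|Dh\|\le1$. For every
solution $(y,v)$ with $\|v(0)\|\le1/2$, there is a solution
$(\bar y,\bar v)$ on this graph such that
\begin{equation}
\|(y,v)(t)-(\bar y,\bar v)(t)\|\le2e^{-t}\|v(0)-h(y(0))\|,\qquad t\ge0.
\label{eq:tracking}
\end{equation}
\end{lemma}

\begin{proof}
Positive invariance follows from the estimate
\[
\|v_a(t)\|\le e^{-\lambda_a\mu t}\|v_a(0)\|
+(1-e^{-\lambda_a\mu t})\theta/\mu.
\]
Let $\mathcal H$ be the set of $C^1$ maps $h:\R^n\to Z_1\times Z_2$ with
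$\|h\|\le1/2$, $\|Dh\|\le1$ and $\operatorname{Lip}(Dh)\le1$. By interpolation,
$\mathcal H$ is complete in the supremum norm. For $h\in\mathcal H$, put
$R^h(y)=R(y,h(y))$, and let $\varphi_t^h$ be the flow of $X_0+R_0^h$.
Gronwall's inequality gives $C_0\ge1$, depending only on $X_0$, such that
\[
\|D\varphi_t^h\|\le e^{C_0|t|},\qquad
\operatorname{Lip}(D\varphi_t^h)\le e^{C_0|t|},\qquad
|\varphi_t^h-\varphi_t^{\tilde h}|\le e^{C_0|t|}\|h-\tilde h\|_\infty.
\]
Take $\lambda_0=\max\{1,6C_0/\mu\}$, and define
\[
(\mathcal Th)_a(y)=\lambda_a\int_0^\infty
e^{-\lambda_atB_a}R_a^h(\varphi_{-t}^h(y))\dd t.
\]
Then $\|\mathcal Th\|\le\theta/\mu$. The derivative of
$R^h\circ\varphi_{-t}^h$ and the Lipschitz constant of this derivative are at
most $3\theta e^{2C_0t}$. The same bound holds for the Lipschitz constant of
$h\mapsto R^h\circ\varphi_{-t}^h$ in the supremum norm. Since
\[
3\theta\lambda_a\int_0^\infty e^{-(\lambda_a\mu-2C_0)t}\dd t
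\le\frac{9\theta}{2\mu}<\frac12,
\]
$\mathcal T$ is a contraction of $\mathcal H$. Let $h$ be its fixed point, and
write $\varphi_t=\varphi_t^h$. The identity $h=\mathcal Th$ says that
$(\varphi_t(y),h(\varphi_t(y)))$ solves \eqref{eq:abstract} for every $y$.

For a solution with $\|v(0)\|\le1/2$, put $e=v-h(y)$. Compare it on a short
interval $[t,t+\Delta]$ with the solution on the graph through
$(y(t),h(y(t)))$. Variation of constants and $\|Dh\|\le1$ give, as
$\Delta\to0^+$, the following bound on the upper right derivative:
\[
D^+\|e_a\|\le-\lambda_a\mu\|e_a\|+(\lambda_a+1)\theta\|e\|.
\]
For an index with $\|e_a\|=\|e\|$, the right-hand side is at most
$-3C_0\|e\|$. Hence $\|e(t)\|\le e^{-3C_0t}\|e(0)\|$. It follows that
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\varphi_{-t}(y(t))\Bigr|
\le e^{C_0t}\theta\|e(t)\|\le e^{-2C_0t}\|e(0)\|.
\]
Thus $\varphi_{-t}(y(t))$ has a limit $y_\infty$, and
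$|y(t)-\varphi_t(y_\infty)|\le e^{-C_0t}\|e(0)\|$. This gives
\eqref{eq:tracking} with $\bar y(t)=\varphi_t(y_\infty)$.
\end{proof}

\section{Oscillation and chaos for three or more species}
\label{sec:chaos}

We first choose the growth functions by means of Lemma~\ref{lem:jets}. We then
put \eqref{eq:ode} into slow--fast form, and finally pass to the full system.

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Fix a closed ball $K'$ containing $K$ in its interior. Fix also a smooth cutoff
function $\varsigma$, supported in the interior of $K'$ and equal to one near
$K$. By Lemma~\ref{lem:A}, there is $\mu\in(0,\pi^2/L^2]$ with
$v^TAv\ge\mu|v|^2$. Let $\lambda_0$ be given by Lemma~\ref{lem:manifold} for
$X_0=\varsigma X$ and this $\mu$. We shall choose, in this order, a polynomial
map $P$, a small $\eps$, and a large $D$.

\medskip
\noindent\textbf{Step 1.}
Let $\eta=1$ in case (A) and $\eta=\eps^5$ in case (B). We use the coordinates
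\[
y_{jl}=\frac1\eta\log\frac{m_{jl}}{m_{j0}},\qquad1\le l\le n_j.
\]
Then $p=\widehat p(\eta y)$, where
$\widehat p_{jl}(y)=e^{y_{jl}}/(1+\sum_{l'=1}^{n_j}e^{y_{jl'}})$. The map
$\widehat p$ is a diffeomorphism of $\R^n$ onto a bounded open set. Put
$\chi(y)=\widehat p(y)-\widehat p(0)$ in case (A), and
$\chi(y)=\widehat p\,'(0)y$ in case (B). In both cases,
\begin{equation}
\eta^{-1}\bigl(\widehat p(\eta y)-\widehat p(0)\bigr)=\chi(y)+O(\eps)
\quad\text{in }C^2(K').
\label{eq:chi}
\end{equation}

In case (A), choose a polynomial map $P:\R^n\to\R^n$, of degree at most
$q$ with $q\ge1$, such that $Y=P\circ\chi$ is as close to $X$ in $C^2(K')$ as
Step~4 requires. Set $k=2q+1$ and $\delta=\eps^{2q+1}$. In case (B), take
$P=X\circ\chi^{-1}$, so that $Y=P\circ\chi=X$, and set $q=k=2$ and
$\delta=\eps^{17}$. By \eqref{eq:T}, in both cases,
\begin{equation}
\delta\bigl(\eta^{-1}\|T_\eps^{-1}\|\bigr)^q\le C\eps,\qquad
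(\eps\eta)^{k+1}=\eps\delta,\qquad\tau:=\delta/\eta\le\eps.
\label{eq:scales}
\end{equation}

By Lemma~\ref{lem:jets}, there is a finite-dimensional space
$\Gamma_j\subset C_c^\infty(0,s^*(L))$, independent of $\eps$, on which
$\mathcal J_j$ is an isomorphism onto $\mathcal P_k$. For $l\ge1$ and
$\gamma_{jl}\in\Gamma_j$, put
\[
\Phi_{jl}(z)=F_{jl}(\mathcal M(z,\eps),z),\qquad
z^\eps=T_\eps\widehat p(0)=O(\eps).
\]
The Taylor polynomial of order $k$ of $\zeta\mapsto\Phi_{jl}(z^\eps+\zeta)$ at
$\zeta=0$ is affine in $\gamma_{jl}$ and smooth in $\eps$. By \eqref{eq:M}, it
equals $\mathcal J_j\gamma_{jl}$ at $\eps=0$. For small $\eps$, we can therefore
choose $\gamma_{jl}\in\Gamma_j$ so that this Taylor polynomial is
\[
\delta P_{jl}(\eta^{-1}T_\eps^{-1}\zeta).
\]
Its coefficients are $O(\eps)$ by \eqref{eq:scales}, and hence
$\gamma_{jl}=O(\eps)$ in $\Gamma_j$. The functions
\[
g_{jl}(I)=g(I)+\gamma_{jl}(\log(I_0/I))
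\]
agree with $g$ outside a fixed compact subset of $(0,I_0)$. For small $\eps$,
they are admissible and satisfy $\|g_{jl}-g\|_{C^r}<\vartheta$.

The derivatives of $\Phi_{jl}$ of order $k+1$ are bounded uniformly in $\eps$.
Thus the derivatives of order $i\le2$ of the Taylor remainder are
$O(|\zeta|^{k+1-i})$. We substitute
$\zeta=T_\eps(\widehat p(\eta y)-\widehat p(0))$, which is $O(\eps\eta)$ in
$C^2(K')$. By \eqref{eq:chi} and \eqref{eq:scales},
\begin{equation}
\Phi_{jl}\bigl(T_\eps\widehat p(\eta y)\bigr)
=\delta\bigl(Y_{jl}(y)+O(\eps)\bigr)\quad\text{in }C^2(K').
\label{eq:Phi}
\end{equation}

\medskip
\noindent\textbf{Step 2.}
With $z=T_\eps\widehat p(\eta y)$, define $w\in\R^J$ by
\[
M=\mathcal M(z,\eps)+\delta w.
\]
In this step, error terms are measured in the $C^2$ norm in $(y,w)$, for
$y\in K'$ and $w$ in any fixed bounded set. The function $\partial_MF_{jl}$ is
smooth in $(M,z,\eps,\gamma_{jl})$. At $(\mathbf1,0,0,0)$ it equals the $j$th
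row of $-A$, and its arguments differ from this point by $O(\eps)$. Setting
$Y_{j0}=0$, we obtain from \eqref{eq:M} and \eqref{eq:Phi} that
\begin{equation}
F_{jl}=\delta\bigl(Y_{jl}(y)-(Aw)_j+O(\eps)\bigr),\qquad0\le l\le n_j.
\label{eq:F}
\end{equation}
Along solutions of \eqref{eq:ode}, it follows that
\begin{align*}
y_{jl}'&=\eta^{-1}(F_{jl}-F_{j0})=\tau\bigl(Y_{jl}(y)+O(\eps)\bigr),\\
M_j'&=M_j\sum_{l\ge0}p_{jl}F_{jl}
=\delta\bigl(f_j(y)-(Aw)_j+O(\eps)\bigr),
\end{align*}
where $f_j(y)=\sum_{l\ge1}\widehat p_{jl}(\eta y)Y_{jl}(y)$ is bounded in
$C^3(K')$ uniformly in $\eps$. We also have
$z'=\eta T_\eps\widehat p\,'(\eta y)y'=O(\eps\delta)$. Hence
$w'=f(y)-Aw+O(\eps)$. Put $v_1=w-A^{-1}f(y)$. Since $\tau\le\eps$, system
\eqref{eq:ode} becomes
\begin{equation}
y'=\tau\bigl(Y(y)+O(\eps)\bigr),\qquad v_1'=-Av_1+O(\eps),
\label{eq:slowfast}
\end{equation}
with errors in $C^2(K'\times\{|v_1|\le1\})$. For fixed small $\eps$, the map
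$(y,v_1)\mapsto m$ is a diffeomorphism of a neighborhood of this set onto an
open subset of $(0,\infty)^N$.

\medskip
\noindent\textbf{Step 3.}
Label the species again by $i=1,\dots,N$, and take $D_i=D\ge1$ and
$\alpha_i=D\beta_i$ in \eqref{eq:model}. Write $\varrho_i=\varrho_{\beta_i}$.
The operator
\[
\mathcal A_i\xi=-(\xi'-\beta_i\xi)'=-\bigl(\varrho_i(\xi/\varrho_i)'\bigr)',
\]
with zero flux at $x=0,L$, is self-adjoint in $L^2(\mathrm dx/\varrho_i)$ and
has form domain $H^1(0,L)$. Its kernel is spanned by $\varrho_i$, and its other
eigenvalues are $\beta_i^2/4+(\nu\pi/L)^2$, $\nu\ge1$. Let
\[
Z_2=\Bigl\{\xi\in H^1(0,L)^N:\int\xi_i\dd x=0\text{ for all }i\Bigr\},\qquad
\|\xi\|^2=\sum_i\int\varrho_i\,|(\xi_i/\varrho_i)'|^2\dd x.
\]
This norm is equivalent to the $H^1$ norm. By the spectral theorem,
$B_2=\operatorname{diag}(\mathcal A_i)$ satisfies
$\|e^{-tB_2}\|\le e^{-\mu t}$ on $Z_2$.

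The optical depth $s$ in \eqref{eq:light} is a continuous affine function of
$u\in H^1(0,L)^N$ with values in $C^1([0,L])$. Hence
$\mathcal N_i(u)=(G_i(s)-d_i)u_i$ defines a smooth map into $H^1(0,L)$, whose
derivatives are bounded on bounded sets. Decompose
\begin{equation}
u_i=m_i\varrho_i+D^{-1/2}\xi_i,\qquad v_2:=\xi\in Z_2.
\label{eq:split}
\end{equation}
Then \eqref{eq:model} is equivalent to
\[
m_i'=\int\mathcal N_i(u)\dd x,\qquad
\partial_t\xi_i=D\Bigl[-\mathcal A_i\xi_i
+D^{-1/2}\Bigl(\mathcal N_i(u)-\varrho_i\int\mathcal N_i(u)\dd x\Bigr)\Bigr].
\]
At $\xi=0$, the first equation is \eqref{eq:ode}. We pass from $m$ to
$(y,v_1)$ and use $\tau t$ as the time variable. By \eqref{eq:slowfast},
\begin{equation}
\dot y=X(y)+R_0,\qquad
\dot v_1=\frac1\tau(-Av_1+R_1),\qquad
\dot v_2=\frac D\tau(-B_2v_2+R_2),
\label{eq:full}
\end{equation}
where, on $K'\times\{\|v\|\le1\}$,
\begin{equation}
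\|R\|_{C^2}\le\|Y-X\|_{C^2(K')}+C_P\,\eps+C_{P,\eps}\,D^{-1/2}.
\label{eq:R}
\end{equation}
Here $C_P$ is independent of $\eps$ and $D$, and $C_{P,\eps}$ is independent
of $D$.

\medskip
\noindent\textbf{Step 4.}
Fix a positive $\theta<\min\{1,\mu/10,\vartheta/2\}$ that is smaller than the
minimum of the inward normal component of $X$ on $\partial K$. By
\eqref{eq:R}, we can choose $P$, then $\eps$, and then $D$ so that
$\varsigma R$ and its first two derivatives are bounded by $\theta$, and
$1/\tau\ge\lambda_0$. Increasing $D$, we also ensure that the states
\eqref{eq:split} with $y\in K'$ and $\|v\|\le1$ are strictly positive.

Apply Lemma~\ref{lem:manifold} to \eqref{eq:full}, with $X$ and $R$ replaced by
$\varsigma X$ and $\varsigma R$, and with $Z_1=\R^J$ and $B_1=A$. Let
$\mathcal U$ be the set of states with $y\in K$ and $\|v\|\le1/2$. On
$\mathcal U$, the modified system coincides with \eqref{eq:full}. The set
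$\mathcal U$ is positively invariant, because $X+R_0$ points strictly inward
when $y\in\partial K$.

Let $\iota(y)$ be the state with coordinates $(y,h(y))$, and put
$\widetilde X(y)=X(y)+R_0(y,h(y))$. Since $\|h\|\le1/10$, we have
$\iota(\operatorname{int}K)\subset\operatorname{int}\mathcal U$. Since
$\|Dh\|\le1$, we have $\|\widetilde X-X\|_{C^1(K)}\le2\theta<\vartheta$. The
invariance of the graph proves (1).

By \eqref{eq:tracking}, $v(t)-h(y(t))$ decays exponentially along every
solution in $\mathcal U$. Finally, let $\mathcal C$ be an asymptotically stable
compact invariant set of $\widetilde X$. It lies in $\operatorname{int}K$. By
\eqref{eq:tracking}, a solution starting close to $\iota(\mathcal C)$ stays
uniformly close to, and converges to, a solution on the graph that also starts
close to $\iota(\mathcal C)$. Thus $\iota(\mathcal C)$ is asymptotically
stable. This proves (2).
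\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamics}]
We apply Theorem~\ref{thm:realization} to vector fields whose relevant
invariant sets persist under small $C^1$ perturbations.

For (1), take $n=1$ and a vector field on an interval with as many hyperbolic
sinks as desired. For (2), take $n=2$, $K=\{|y|\le2\}$ and
\[
X(y)=(1-|y|^2)y+(-y_2,y_1).
\]
The unit circle is a hyperbolic attracting periodic orbit, and case (A) applies
for every $N\ge3$.

For (3) with $N\ge5$, take $n=3$, and let $X$ be a suspension of the Plykin
attractor in a solid torus. This is a hyperbolic attractor with positive
entropy, and it persists by the structural stability of hyperbolic sets; see
\cite[Sections~17.2 and~18.2]{KH}. For $N=4$, use case (B) with the Lorenz field
\[
X(y)=\bigl(10(y_2-y_1),\ 28y_1-y_2-y_1y_3,\ y_1y_2-\tfrac83y_3\bigr),
\]
which points strictly inward on every sufficiently large sphere centered at
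$(0,0,38)$. Galias and Zgliczy\'nski \cite{GZ} gave a computer-assisted proof
that the second iterate of a Poincar\'e map of this field has a topological
horseshoe, and hence a compact invariant set that factors onto the full shift
on two symbols. The conditions defining such a horseshoe are open under uniform
perturbation of the Poincar\'e map. They therefore hold for $\widetilde X$ when
$K$ is a large ball and $\vartheta$ is small.

In the cases $(N,n)=(2,1)$, $(3,2)$ and $(4,3)$, we have $N-n=1$, so
$(H_{\rm g})$ is not used.
\end{proof}

\end{document}
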